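\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand\bC{\mathbb{C}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gL{\mathfrak{L}}
\newcommand\sH{\mathscr{H}}
\newcommand\hO{\widehat{\mathcal{O}}}
\newcommand\hw{\widehat{\omega}}
\newcommand\HH{\mathrm{H}}
\newcommand\ob[1]{\overline{#1}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
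\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{propA}{Proposition}[section]
\newtheorem{lemmaA}[propA]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title[A height--conductor inequality for newforms]{A height--conductor inequality for newforms of higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the height of a newform of weight $k\geq 7$, defined by means of its canonical periods, grows at least like a positive multiple of the logarithm of its level. Hence only finitely many newforms of weight $k$ have bounded height, with no restriction on the character or on the degree of the Hecke field. We also obtain lower bounds for algebraic parts of critical $L$-values and for congruence ideals.
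\end{abstract}
\maketitle

\section{Introduction}

The period lattice of an elliptic curve $E/\bQ$ shrinks when the conductor $N$ grows. More precisely, its covolume is $O(|\Delta_E|^{-1/6})$, so that the Faltings height of $E$ satisfies
\begin{equation}\label{eq:weight_two}
h_{\mathrm{Fal}}(E)\geq \tfrac{1}{12}\log N-O(1).
\end{equation}
This inequality shows that only finitely many conductors occur below a given height. It is also the source of the lower bound $N^{7/6-\varepsilon}$ for the modular degree (see Watkins \cite{watkins}). Its proof, like that of Faltings' finiteness theorem \cite{faltings83}, takes place on a moduli space.

Kato \cite{kato} defined the height of a pure motive and conjectured an analogous finiteness statement, pointing out that the main difficulty is the lack of moduli spaces. Koshikawa \cite{koshikawa} proved finiteness, for a variant of this height, among the fibers of certain algebraic families. A notion of height for cohomological automorphic forms was proposed by Venkatesh \cite{venkatesh}. The motives of newforms of weight $k>2$ are the first examples out of reach of arguments with families: their Hodge type is $(k-1,0),(0,k-1)$, so their Hodge structures are rigid by Griffiths transversality.

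This article proves the analogue of \eqref{eq:weight_two} for these motives when $k\geq 7$, the Hodge line being normalized by the $q$-expansion. We first define the height in question.

Let $f$ be a normalized cuspidal newform of weight $k$, level $N$ and arbitrary character. Let $K_f\subset\bC$ be its Hecke field, of degree $d_f$ and with ring of integers $\cO_f$. For cusps $\alpha,\beta$ and $0\leq j\leq k-2$, consider the periods
\begin{equation}\label{eq:periods}
r_f^\pm(\alpha,\beta,j)=\int_\alpha^\beta f(z)z^j\,dz\pm(-1)^j\int_{-\alpha}^{-\beta}f(z)z^j\,dz .
\end{equation}
By Manin and Shimura \cite{shimura77}, there are numbers $\Omega^\pm_\sigma\in\bC^\times$, indexed by the embeddings $\sigma\colon K_f\to\bC$, such that $r_f^\pm/\Omega^\pm$ takes values in $K_f$ and is sent by $\sigma$ to $r^\pm_{f^\sigma}/\Omega^\pm_\sigma$. Here $\Omega^\pm=\Omega^\pm_{\mathrm{id}}$. The values of $r^\pm_f/\Omega^\pm$ generate a fractional ideal $\ga^\pm$, and we put
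\begin{equation}\label{eq:height}
\hgt(f)=-\frac{1}{2d_f}\log\Big(\Nm(\ga^+\ga^-)\prod_\sigma|\Omega_\sigma^+\Omega_\sigma^-|\Big).
\end{equation}
If $K_f=\bQ$, we may take $\ga^\pm=\bZ$. Then $\Omega^\pm$ are the canonical periods of $f$, and $\hgt(f)=-\frac12\log|\Omega^+\Omega^-|$ has the same shape as the Faltings height.

\begin{THM}[=Theorem \ref{thm:main}]\label{thm:A}
Let $k\geq 3$ and $\varepsilon>0$. There is a constant $C(k,\varepsilon)$ such that every newform $f$ of weight $k$ and level $N$ satisfies
\[
\hgt(f)\geq\Big(\frac{k-6}{4}-\varepsilon\Big)\log N-C(k,\varepsilon).
\]
In particular, for each $k\geq 7$ there are only finitely many newforms of weight $k$ and bounded height.
\end{THM}

The order of growth is optimal: quadratic twists show that $(k-6)/4$ cannot be replaced by a number larger than $(2k-3)/4$ (Remark \ref{rem:twists}). The theorem has two limitations. It leaves the finiteness question open for $3\leq k\leq 6$. Also, Kato and Koshikawa define their integral structures by $p$-adic Hodge theory, and we do not compare these with the $q$-expansion at the bad primes. Theorem \ref{thm:A} is therefore an automorphic counterpart of Kato's conjecture, and not a case of it.

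We next turn to special values and congruences. For $1\leq m\leq k-1$ and $\pm=(-1)^{m-1}$, the algebraic part of $L(f,m)$ is the integral ideal
\begin{equation}\label{eq:algebraic_part}
\gL(f,m)=\frac{2\,(m-1)!\,L(f,m)}{(-2\pi i)^m\,\Omega^\pm}\cdot(\ga^\pm)^{-1}\subseteq\cO_f .
\end{equation}
If $f$ has character $\chi$, let $\gc_f\subseteq\cO_f$ be its congruence ideal in $S_k(N,\chi)$. It consists of those $a\in\cO_f$ such that $a\langle h,f\rangle/\langle f,f\rangle\in\cO_f$ for all $h\in S_k(N,\chi)$ with coefficients in $\cO_f$.

\begin{THM}[=Theorem \ref{thm:applications}]\label{thm:B}
Let $f$ be a newform of weight $k$ and level $N$.
\begin{enumerate}
\item If $k\geq 7$, then $\Nm\big(\gL(f,k-1)\gL(f,k-2)\big)^{1/d_f}\gg_{k,\varepsilon}N^{k/2-3-\varepsilon}$.
\item If $k\geq 3$, then $\Nm(\gc_f)^{1/d_f}\gg_{k,\varepsilon}N^{k/2-1-\varepsilon}$.
\end{enumerate}
\end{THM}

The bounds previously available, as far as we know, are those which follow from the integrality of \eqref{eq:algebraic_part}. They are $\hgt(f)\geq-O_k(1)$ and, through Hida's formula \cite{hida}, a bound for congruence numbers in which the exponent of $N$ does not grow with $k$. We know of no earlier lower bound for $\hgt(f)$ tending to infinity with $N$ in any weight $k>2$.

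In place of the discriminant of an elliptic curve, we use a Rankin--Selberg $L$-value. The main step is an integrality theorem valid at all primes. Let $f^c$ be the newform with complex conjugate coefficients, and write $Wf^c=\mu_f f$, where $W$ is the Atkin--Lehner operator. With our normalization, $|\mu_f|=N^{k/2-1}$. For a number field $F$, put
\begin{equation}\label{eq:denominator}
D_F=(k-1)\prod_p p^{kc_p},
\end{equation}
where $p$ runs over the primes which are at most $k+1$ or ramify in $F$. Here $c_p=1/(p-1)$ for $p$ odd, and $c_2$ is the absolute constant of Lemma \ref{lem:lattice}.

\begin{THM}[=Theorem \ref{thm:integrality}]\label{thm:C}
Assume $N\geq 5$ and $k\geq 3$, and let $F$ be a number field containing the $N$-th roots of unity. Let $h\in S_k(\Gamma_1(N))$ be such that $h|\gamma$ has Fourier coefficients in $\cO_F$ for all $\gamma\in\SL_2(\bZ)$. Then
\[
D_F\cdot\frac{2(2i)^{k-1}\langle h,f^c\rangle}{\mu_f\,\Omega^+\Omega^-}\in\ga^+\ga^-\,\ob{\bZ}.
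\]
\end{THM}

We apply this to a form $h$ built from a fixed cusp form $g$ of weight $k-2$ and a division value of the Weierstrass function. By the method of Rankin and Shimura \cite{shimura76}, $\langle h,f^c\rangle$ is essentially $N^2L(1,f\times g)$, which is nonzero and $O(N^{2+\varepsilon})$. As soon as $k\geq 7$, this is much smaller than $|\mu_f|$, and the product formula forces the periods to be small.

At primes not dividing $Nk!$, statements like Theorem \ref{thm:C} are usually obtained from Fontaine--Laffaille theory \cite{DFG}. For a product formula no prime may be omitted, and we argue differently. Following Hida \cite{hida}, we use Poincar\'e duality to produce an integral endomorphism of Betti cohomology. We then transfer its integrality to $q$-expansions by means of Faltings' Hodge--Tate map \cite{faltings87}. The construction of this map from the Hodge--Tate sequence is known (see \cite{howe,pan,camargo}), and the idea of testing $p$-adic classes near a cusp appears in \cite{colmezwang}. What we add is a two-sided estimate with explicit dependence on the level (Proposition \ref{prop:delta}).

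Section \ref{sec:integrality} is devoted to the proof of Theorem \ref{thm:C}. In Section \ref{sec:main} we construct the form $h$ and deduce Theorems \ref{thm:A} and \ref{thm:B}. The facts from $p$-adic Hodge theory that we use are collected in Appendix \ref{appendix}.

\subsection*{Notations}
Throughout, $k\geq 3$, $n=k-2$, $\Gamma=\Gamma_1(N)$, $\zeta_R=e^{2\pi i/R}$ and $q^{1/R}=e^{2\pi iz/R}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant, we write $(h|\gamma)(z)=(\det\gamma)^{k-1}(cz+d)^{-k}h(\gamma z)$ in weight $k$. We put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $Wh=h|\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$. The Petersson product is
\[
\langle h,h'\rangle=\int_{\Gamma\backslash\sH}h(z)\ob{h'(z)}\,y^{k-2}\,dx\,dy,
\]
and a subscript indicates the use of another group. Automorphisms of $\bC$ act on modular forms through their Fourier coefficients at $\infty$. Implied constants depend only on $k$ and $\varepsilon$.

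\section{Integrality of Petersson products}\label{sec:integrality}

\subsection{Periods and heights}
Let $V(\bZ)$ be the group of homogeneous polynomials of degree $n$ in $\bZ[X,Y]$, and let $V^*(\bZ)\subseteq V(\bZ)$ be spanned by the $\binom{n}{j}X^{n-j}Y^j$. Both are stable under the action $(\gamma P)(X,Y)=P(dX-bY,-cX+aY)$ of integral matrices. The $\SL_2$-invariant pairing given by
\[
[(aX+bY)^n,(cX+dY)^n]=(ad-bc)^n
\]
puts them in perfect duality. We write $V(A)$ and $V^*(A)$ for their tensor products with an abelian group $A$.

A modular symbol with values in $V^*(A)$ is a $\Gamma$-equivariant map $\xi\colon\mathbb{P}^1(\bQ)^2\to V^*(A)$ such that $\xi(\alpha,\beta)+\xi(\beta,\beta')=\xi(\alpha,\beta')$. Modular symbols carry Hecke operators, which commute with the involution $\xi'(\alpha,\beta)(X,Y)=\xi(-\alpha,-\beta)(X,-Y)$. A cusp form $h$ gives the symbol
\[
\phi_h(\alpha,\beta)=\int_\alpha^\beta h(z)(X-zY)^n\,dz .
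\]
The substitution $z\mapsto-\ob z$ shows that $\phi_f'=-\ob{\phi_{f^c}}$. We put
\begin{equation}\label{eq:phi_pm}
\phi_f^\pm=\phi_f\pm\phi_f'=\phi_f\mp\ob{\phi_{f^c}}.
\end{equation}
Up to sign, the coordinates of $\phi_f^\pm(\alpha,\beta)$ in the above basis of $V^*(\bZ)$ are the periods \eqref{eq:periods}.

By the Eichler--Shimura isomorphism and multiplicity one, the symbols of sign $\pm$ having the same $T_\ell$-eigenvalues as $f$ for all $\ell\nmid N$ form a line. This line is defined over $K_f$ and spanned by $\phi_f^\pm$.

\begin{definition}
Let $\xi^\pm$ be a $V^*(K_f)$-valued generator of this line. Let $\ga^\pm$ be the fractional ideal generated by the coordinates of its values, and define $\Omega_\sigma^\pm$ by $\phi^\pm_{f^\sigma}=\Omega^\pm_\sigma\,\sigma(\xi^\pm)$. The height of $f$ is the real number \eqref{eq:height}.
\end{definition}

Multiplying $\xi^\pm$ by $a\in K_f^\times$ multiplies $\Nm(\ga^\pm)$ by $|\Nm(a)|$ and divides $\prod_\sigma|\Omega^\pm_\sigma|$ by the same number. So $\hgt(f)$ depends only on $f$.

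\subsection{The duality pairing}
We assume $N\geq 5$ until the end of Section \ref{sec:integrality}. Let $H$ be the image of $\HH^1(\Gamma\backslash\sH,V(\bZ))$ in rational cohomology, and write $H_A=H\otimes A$. The map $h\mapsto h(z)(X-zY)^ndz$ and its conjugate give the Eichler--Shimura isomorphism
\[
M_k(\Gamma)\oplus\ob{S_k(\Gamma)}\simeq H_\bC .
\]
It is equivariant for $W$ and for the $T_\ell$ with $\ell\nmid N$. These operators generate a $\bQ$-subalgebra $\cA$ of $\End(H_\bQ)$, which thus also acts on $M_k(\Gamma)$.

The field $K_f$ is totally real or CM, so $f^c$ has coefficients in $K_f$ and $(f^c)^\sigma=(f^\sigma)^c$. Let $e_{f^c}\in\cA\otimes K_f$ be the projector onto the eigenspace of the $T_\ell$ attached to $f^c$. Its image in $H_\bC$ has basis $\phi_{f^c},\ob{\phi_f}$. By \cite{atkinli}, we have $Wf^c=\mu_ff$ with $\mu_f\ob{\mu_f}=N^n$. Since $W^2=(-1)^kN^n$, we get $Wf=(-1)^k\ob{\mu_f}f^c$, whence
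\begin{equation}\label{eq:W_action}
W\phi_{f^c}=\mu_f\,\phi_f,\qquad W\,\ob{\phi_f}=(-1)^k\mu_f\,\ob{\phi_{f^c}} .
\end{equation}

The next statement is an operator form of Hida's computation of the cohomological congruence number \cite{hida}. For the same computation with the pairing twisted by $W$, see also \cite[\S2.1]{maksoud}.

\begin{proposition}\label{prop:pairing}
There exists $\eta\in K_f^\times$ such that $\eta We_{f^c}$ maps $H$ into $H\otimes\ga^+\ga^-$ and such that, for all $\sigma$,
\[
\sigma(\eta)=\frac{2(2i)^{k-1}\langle f^\sigma,f^\sigma\rangle}{\mu_{f^\sigma}\,\Omega_\sigma^+\Omega_\sigma^-}.
\]
\end{proposition}

\begin{proof}
As $\Gamma$ is torsion-free, the $V^*(A)$-valued modular symbols form the group $\HH^1_c(\Gamma\backslash\sH,V^*(A))$ \cite[Prop.~4.2]{ashstevens}. The cup product and $[\cdot,\cdot]$ therefore give a $\bZ$-valued pairing $(\cdot,\cdot)$ between $H$ and the $V^*(\bZ)$-valued symbols. Such symbols also define classes in $H$, because $V^*(\bZ)\subseteq V(\bZ)$. It follows that the endomorphism
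\[
t(x)=(x,\xi^+)\,\xi^--(x,\xi^-)\,\xi^+
\]
of $H_{K_f}$ maps $H$ into $H\otimes\ga^+\ga^-$. By \eqref{eq:phi_pm},
\[
\Omega^+\Omega^-\,t(x)=2(x,\phi_f)\,\ob{\phi_{f^c}}-2(x,\ob{\phi_{f^c}})\,\phi_f .
\]
The transpose of $T_\ell$ is $T_\ell\langle\ell\rangle^{-1}$, which acts on $\xi^\pm$ by $\ob{a_\ell(f)}$. Hence $t=te_{f^c}$.

On classes of cusp forms, the pairing is computed by integrating over $\Gamma\backslash\sH$. It vanishes on two holomorphic or two antiholomorphic classes. Put $\kappa=(2i)^{k-1}\langle f,f\rangle$. From $[(X-zY)^n,(X-\ob zY)^n]=(2iy)^n$ and $dz\wedge d\ob z=-2i\,dx\wedge dy$, we find
\[
(\phi_{f^c},\ob{\phi_{f^c}})=-\kappa,\qquad(\ob{\phi_f},\phi_f)=(-1)^k\kappa .
\]
So $\Omega^+\Omega^-t$ sends $\phi_{f^c}$ to $2\kappa\,\phi_f$ and $\ob{\phi_f}$ to $2(-1)^k\kappa\,\ob{\phi_{f^c}}$. Comparing with \eqref{eq:W_action}, we obtain $t=\eta We_{f^c}$ with $\eta=2\kappa/(\mu_f\Omega^+\Omega^-)$.

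Both $t$ and $We_{f^c}$ are nonzero and defined over $K_f$, so $\eta\in K_f^\times$. Their images under $\sigma$ are the corresponding operators for $f^\sigma$ and $\sigma(\xi^\pm)$. The same computation for $f^\sigma$ then gives $\sigma(\eta)$.
\end{proof}

\subsection{Bounds for the Hodge--Tate map}
We say that a modular form $h$ is \emph{integral} if, for all $\gamma\in\SL_2(\bZ)$, the Fourier coefficients of $h|\gamma$ are algebraic integers. For $h\in M_k(\Gamma)$, let $b(h)$ be the coefficient of $q^{1/N}$ in $h|S$. Directly from the definitions,
\begin{equation}\label{eq:W_and_S}
(Wh)(z)=N^{k-1}(h|S)(Nz),\qquad N\,b(Wh)=(-1)^ka_1(h).
\end{equation}

Fix a prime $p$, possibly dividing $N$, and an isomorphism $\bC\simeq\bC_p$. Let $\|\cdot\|$ be the norm on $H_{\bC_p}$ with unit ball $H\otimes\cO_{\bC_p}$.

\begin{proposition}\label{prop:delta}
There is an $\cA$-equivariant $\bC_p$-linear map $\delta\colon M_k(\Gamma)\to H_{\bC_p}$ such that
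\begin{enumerate}
\item $\|\delta(h)\|\leq p^{kc_p}$ if $h$ is integral;
\item $\|\delta(h)\|\geq|(k-1)N\,b(h)|_p$ for all $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notations of Appendix \ref{appendix}. The Betti local system $\Sym^nR^1\pi_*\bZ$ is $V(\bZ)$, so $H\otimes\bZ_p$ is the torsion-free quotient of $\HH^1_{\text{\'et}}(\cY,\Sym^n\bH)$.

\emph{Construction.} Let $\cL\subset\hw$ be the invertible $\hO^+$-module of Lemma \ref{lem:lattice}. Consider the sequence
\begin{equation}\label{eq:koszul}
0\to{\textstyle\bigwedge^2}\bH\otimes\Sym^n\bH\otimes\hO^+\to\Sym^{n+1}\bH\otimes\cL\to\cL^{\otimes k}\to0,
\end{equation}
whose maps are
\[
(x\wedge y)\otimes P\mapsto xP\otimes\HT(y)-yP\otimes\HT(x),\qquad Q\otimes s\mapsto\HT(Q)\,s .
\]
Locally, $\bH\otimes\hO^+$ has a basis $x,y$ such that $\HT(x)=0$ and $\HT(y)$ generates $\cL$. In this basis the first map is multiplication by $x$ and the second is reduction modulo $x$, so \eqref{eq:koszul} is exact. We identify $\bigwedge^2\bH$ with $\bZ_p$ by the Weil pairing. After inverting $p$ and applying Proposition \ref{prop:facts}(2), the connecting map of \eqref{eq:koszul} gives
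\[
\delta\colon M_k(\Gamma)=\HH^0(\cX,\omega^{\otimes k})\longrightarrow\HH^1(\cX,\Sym^n\bH\otimes\hO)=H_{\bC_p}.
\]

\emph{Equivariance.} Each generator $T_\ell$ or $W$ of $\cA$ comes from two finite Kummer \'etale maps $q_1,q_2\colon\cX'\to\cX$ and an isogeny $\psi\colon q_1^*\cE\to q_2^*\cE$, of degree $m=\ell$ or $m=N$ respectively. By Proposition \ref{prop:facts}(1), $\psi^*$ is a morphism between the two pullbacks of \eqref{eq:koszul} with $p$ inverted. So the connecting map commutes with $\Tr_{q_1}\circ\,\psi^*\circ q_2^*$.

It remains to compare normalizations. Over $\bC$, the isogeny attached to a matrix $\gamma$ of determinant $m$ is
\[
\bC/(\bZ z+\bZ)\to\bC/(\bZ\,\gamma z+\bZ),\qquad w\mapsto mw/(cz+d).
\]
It pulls $h(\gamma z)\,dw^{\otimes n}\otimes d(\gamma z)$ back to $(h|\gamma)\,dw^{\otimes n}\otimes dz$, and it pulls $h(\gamma z)\,dw^{\otimes k}$ back to $m\,(h|\gamma)\,dw^{\otimes k}$. It also acts on $\bigwedge^2\bH$ by $m$. Thus $\Tr_{q_1}\circ\,\psi^*\circ q_2^*$ is $m$ times the given generator on both the source and the target of $\delta$, and $\delta$ is $\cA$-equivariant.

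\emph{Upper bound.} An integral form $h$ is a root of $\prod_{\gamma\in\Gamma\backslash\SL_2(\bZ)}(T-h|\gamma)$. The coefficients of this monic polynomial are level one forms with $q$-expansions in $\ob\bZ[[q]]$, so they lie in $\ob\bZ[E_4,E_6,\Delta]$. Since $E_4$, $E_6$ and $\Delta$ are sections of powers of $\hw^+$, the form $h$ is a section of $(\hw^+)^{\otimes k}$.

Let $\alpha\in\bC_p$ have valuation greater than $c_p$. By Lemma \ref{lem:lattice}, $\alpha^kh$ is a section of $\cL^{\otimes k}$, so $\alpha^k\delta(h)$ comes from $\HH^1(\cX,\Sym^n\bH\otimes\hO^+)$. Proposition \ref{prop:facts}(2) gives $\|\alpha^k\delta(h)\|\leq1$. Letting the valuation of $\alpha$ tend to $c_p$ proves (1).

\emph{Lower bound.} Take $\rho\in p^\bQ$ with $\rho<1$, and let $U$ be the circle $|u|=\rho$. The Tate curve $\mathbb{G}_m/u^{N\bZ}$, with its point $u$ of order $N$, defines a map $U\to\cY$. The pullback of $h$ is $h_0(u)\,\omega_{\mathrm{can}}^{\otimes k}$, where $h_0(q^{1/N})$ is the expansion of $h|S$.

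Adjoining the $p$-power roots of $u$ gives an affinoid perfectoid $\bZ_p$-cover $U_\infty\to U$. Its ring $B$ consists of the series $\sum_{j\in\bZ[1/p]}b_ju^j$ with $|b_j|\rho^j\to0$, and $B^+$ is defined by the conditions $|b_j|\rho^j\leq1$. By Proposition \ref{prop:facts}(3), there are a basis $e_1,e_2$ of $\bH$ on $U_\infty$ and a generator $\tau$ of the Galois group such that
\[
\tau e_1=e_1,\quad\tau e_2=e_2+Ne_1,\quad\HT(e_1)=0,\quad\HT(e_2)=\omega_{\mathrm{can}} .
\]
The higher cohomology of $\hO^+$ on $U_\infty$ is almost zero \cite[Lem.~4.10]{scholze13}. Evaluation of cocycles at $\tau$ therefore gives an almost isomorphism
\[
\HH^1(U,\Sym^n\bH\otimes\hO^+)\simeq\big(\Sym^n(\bZ_pe_1\oplus\bZ_pe_2)\otimes B^+\big)/(\tau-1).
\]
The coefficient of $e_2^n\otimes u$ is a $\tau$-invariant linear form, bounded by $\rho^{-1}$ on integral elements. Composing it with restriction to $U$, we get a linear form $\lambda$ on $H_{\bC_p}$ such that $|\lambda(x)|\leq\rho^{-1}\|x\|$.

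On $U_\infty$, the section $h$ lifts to $s=h_0(u)\,e_2^{k-1}\otimes\omega_{\mathrm{can}}$ in \eqref{eq:koszul} with $p$ inverted. The element $(\tau-1)s$ is the image of
\[
(e_1\wedge e_2)\otimes\frac{(e_2+Ne_1)^{k-1}-e_2^{k-1}}{e_1}\otimes h_0(u).
\]
The coefficient of $e_2^n$ in the fraction is $(k-1)N$, and $e_1\wedge e_2$ generates $\bigwedge^2\bH$. Hence $|\lambda(\delta(h))|=|(k-1)N\,b(h)|_p$. Letting $\rho$ tend to $1$ proves (2).
\end{proof}

\subsection{A global bound for denominators}
We shall use the following consequences of the $q$-expansion principle (see \cite[\S12.3]{diamondim} and \cite[Ch.~6]{shimurabook}). If a number field $F$ contains $\zeta_R$, the forms on $\Gamma(R)$ with coefficients in $F$ are stable under $\SL_2(\bZ)$ and have bounded denominators. Moreover, the operators $T_\ell$ and the traces from $\Gamma_1(R)$ to $\Gamma_1(N)$, for $N\mid R$, commute with automorphisms of $\bC$.

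\begin{proposition}\label{prop:denominators}
Let $F$ be a number field containing $\zeta_N$, and let $h\in M_k(\Gamma)$ be an integral form with coefficients in $F$. If $t\in\cA$ preserves $H$, then $D_FN\,b(th)$ is an algebraic integer.
\end{proposition}

\begin{proof}
By the above and \eqref{eq:W_and_S}, the algebra $\cA$ preserves the forms with coefficients in $F$. So $x=(k-1)N\,b(th)$ lies in $F$. For every $p$ and every isomorphism $\bC\simeq\bC_p$, Proposition \ref{prop:delta} gives
\[
|x|_p\leq\|\delta(th)\|=\|t\,\delta(h)\|\leq\|\delta(h)\|\leq p^{kc_p}.
\]
If $p>k+1$ is unramified in $F$, then $kc_p<1$ and $|x|_p\in p^\bZ\cup\{0\}$, so in fact $|x|_p\leq1$. The remaining primes are those occurring in \eqref{eq:denominator}.
\end{proof}

\begin{theorem}\label{thm:integrality}
Let $F$ be a number field containing $\zeta_N$, and let $h\in S_k(\Gamma)$ be an integral form with coefficients in $F$. There is an algebraic number $I$ such that $D_FI\in\ga^+\ga^-\ob\bZ$ and such that, for every automorphism $\sigma$ of $\bC$,
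\[
\sigma(I)=\frac{2(2i)^{k-1}\langle h^\sigma,(f^\sigma)^c\rangle}{\mu_{f^\sigma}\,\Omega^+_\sigma\Omega^-_\sigma}.
\]
\end{theorem}

\begin{proof}
Write $e_{f^c}h=\theta f^c$. The projector $e_{f^c}$ is a polynomial in the $T_\ell$ over $K_f$, and it is an orthogonal projection on $S_k(\Gamma)$. Hence $\theta$ is algebraic and
\begin{equation}\label{eq:theta}
\sigma(\theta)=\langle h^\sigma,(f^\sigma)^c\rangle/\langle f^\sigma,f^\sigma\rangle .
\end{equation}
With $\eta$ as in Proposition \ref{prop:pairing}, the number $I=\eta\theta$ has the stated conjugates.

Let $a\in(\ga^+\ga^-)^{-1}$ and let $(x_i)$ be a $\bZ$-basis of $\cO_f$. Write $a\eta We_{f^c}=\sum_it_i\otimes x_i$ with $t_i\in\cA$. This operator maps $H$ into $H\otimes\cO_f$, so each $t_i$ preserves $H$. By \eqref{eq:W_and_S},
\[
(-1)^kaI=N\,b(a\eta We_{f^c}h)=\sum_ix_i\,N\,b(t_ih).
\]
Proposition \ref{prop:denominators} now shows that $aD_FI\in\ob\bZ$. As $a$ was arbitrary, the theorem follows.
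\end{proof}

\section{The main inequality}\label{sec:main}

\subsection{A Rankin--Selberg test form}
Fix once and for all a newform $g$ of weight $k-2$. Let $M$ be its level and $\psi$ its character, and let $A\geq1$ be an integer such that $Ag$ is integral. These choices depend only on $k$. In this paragraph we assume $N>\max(M,4)$, and we put $R=6MN$ and $F=K_g(\zeta_R)$. For $d$ prime to $R$, let
\[
G_d(z)=\frac{12}{(2\pi i)^2}\,\wp\Big(\frac dR;\bZ z+\bZ\Big)\in M_2(\Gamma_1(R)).
\]

\begin{lemma}\label{lem:wp}
The form $G_1$ is integral and has coefficients in $\bQ(\zeta_R)$. If $\sigma(\zeta_R)=\zeta_R^d$, then $G_1^\sigma=G_d=G_1|\langle d\rangle$.
\end{lemma}

\begin{proof}
Let $\gamma\in\SL_2(\bZ)$ have bottom row congruent to $(c,d)$ modulo $R$, with $0\leq c<R$. Then $G_1|\gamma$ is obtained by evaluating $\wp$ at $(cz+d)/R$. Putting $w=\zeta_R^dq^{c/R}$, we have the classical expansion
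\[
G_1|\gamma=1+\frac{12w}{(1-w)^2}+12\sum_{m\geq1}\sum_{e\mid m}e\,(w^e+w^{-e}-2)\,q^m .
\]
If $c>0$, its coefficients lie in $\bZ[\zeta_R]$. If $c=0$, then $w$ is a primitive $R$-th root of unity, and $1-w$ is a unit because $R$ is not a prime power. The last assertion is read off from the case $c=0$.
\end{proof}

\begin{proposition}\label{prop:test_form}
Let $f$ be a newform of weight $k$ and level $N$, and let $h\in S_k(\Gamma)$ be the trace of $AgG_1$ from $\Gamma_1(R)$ to $\Gamma$. Then $h$ is integral and has coefficients in $F$. For every automorphism $\sigma$ of $\bC$,
\[
0<|\langle h^\sigma,(f^\sigma)^c\rangle|\ll N^{2+\varepsilon}.
\]
\end{proposition}

\begin{proof}
Integral forms are stable under products, sums and $\SL_2(\bZ)$, so the first claim follows from Lemma \ref{lem:wp}. By the same lemma, $h^\sigma$ is the trace of $Ag^\sigma\cdot G_1|\langle d\rangle$ for some $d$. Since $f^\sigma$ and $g^\sigma$ are eigenvectors of the diamond operators,
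\[
|\langle h^\sigma,(f^\sigma)^c\rangle|=A\,|\langle g^\sigma G_1,(f^\sigma)^c\rangle_{\Gamma_1(R)}| .
\]
The argument below uses only the weights and levels of the two newforms, so we may take $\sigma=\mathrm{id}$.

For $Q\geq1$, consider the Eisenstein series
\[
E_Q(z,s)=\sum_{\substack{(c,d)\equiv(0,1)\bmod Q\\(c,d)\neq(0,0)}}\frac{y^s}{(cz+d)^2\,|cz+d|^{2s}} .
\]
By Hecke \cite{hecke}, it continues analytically to $s=0$, and
\[
\wp(1/R;\bZ z+\bZ)=R^2E_R(z,0)-E_1(z,0).
\]
The function $gE_1(\cdot,0)$ has weight $k$ for $\Gamma_1(M)$. The trace of $f^c$ from $\Gamma_1(R)$ to $\Gamma_1(M)$ is zero, because it has the same Hecke eigenvalues outside $R$ as a newform of level $N>M$. So $E_1$ does not contribute to the Petersson product.

Let $\chi$ be the character of $f$. We sort the terms of $E_R$ according to $\gcd(c,d)$ and unfold. For $\Re(s)$ large, this gives
\[
\langle gE_R(\cdot,s),f^c\rangle_{\Gamma_1(R)}=\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\,Z(s+1),
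\]
where
\[
Z(s)=\sum_{(m,R)=1}\frac{\chi\psi(m)}{m^{2s}}\cdot\sum_{m\geq1}\frac{a_m(f)a_m(g)}{m^{s+k-2}} .
\]
By analytic continuation, $|\langle h,f^c\rangle|$ is $R^2|Z(1)|$ times a positive constant depending only on $k$.

Outside $R$, the Euler factors of $Z(s)$ are those of the Rankin--Selberg function $L(s,f\times g)$ in its unitary normalization. Both forms are tempered, by Deligne and Deligne--Serre. So at a prime $\ell\mid R$, the ratio of the two Euler factors at $s=1$ is a product of at most nine terms $(1-x)^{\pm1}$ with $|x|\leq1/\ell$. The product of these ratios is nonzero and $O(N^\varepsilon)$.

Finally, $L(s,f\times g)$ is entire because $f$ and $g$ have different weights. It does not vanish at $s=1$ \cite[Thm.~5.2]{shahidi}. Its conductor is at most $(MN)^2$, so $L(1,f\times g)\ll N^\varepsilon$ by the convexity bound \cite[Ch.~5]{iwanieckowalski}.
\end{proof}

\subsection{Heights}

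\begin{theorem}\label{thm:main}
Every newform $f$ of weight $k\geq3$ and level $N$ satisfies
\[
e^{2\hgt(f)}\gg N^{k/2-3-\varepsilon}.
\]
If $k\geq7$, only finitely many newforms of weight $k$ have height below a given bound.
\end{theorem}

\begin{proof}
There are finitely many newforms of weight $k$ and bounded level. So the second claim follows from the first, and we may assume $N>\max(M,4)$. Apply Theorem \ref{thm:integrality} to the form $h$ of Proposition \ref{prop:test_form}. The resulting number $I$ is nonzero. Since $|\mu_{f^\sigma}|=N^{k/2-1}$, we have for all $\sigma$
\[
|\sigma(I)|\cdot|\Omega_\sigma^+\Omega_\sigma^-|\ll N^{3-k/2+\varepsilon}.
\]
Apart from a set depending only on $k$, the primes ramified in $F$ divide $N$. Hence
\[
D_F\ll\prod_{p\mid N}p^{k/(p-1)}\ll N^\varepsilon,
\]
and all conjugates of $D_F$ have absolute value $D_F$.

Let $L$ be a number field containing $K_f$, $I$ and $D_F$. As $D_FI$ is a nonzero element of $\ga^+\ga^-\cO_L$,
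\[
\Nm(\ga^+\ga^-)^{1/d_f}\leq|\Nm_{L/\bQ}(D_FI)|^{1/[L:\bQ]}\ll N^{3-k/2+2\varepsilon}\prod_{\sigma}|\Omega_\sigma^+\Omega_\sigma^-|^{-1/d_f},
\]
where $\sigma$ runs over the embeddings of $K_f$. In view of \eqref{eq:height}, this is the desired inequality.
\end{proof}

\begin{remark}\label{rem:twists}
Fix $f$, and let $\nu$ be the quadratic character modulo an odd prime $\ell\nmid N$, with Gauss sum $\tau(\nu)$. The newform $f\otimes\nu$ has level $N\ell^2$ and Hecke field $K_f$, and
\[
\phi_{f\otimes\nu}(\alpha,\beta)(X,Y)=\frac1{\tau(\nu)}\sum_{a\bmod\ell}\nu(a)\,\phi_f\Big(\alpha+\frac a\ell,\beta+\frac a\ell\Big)\Big(X+\frac a\ell Y,Y\Big).
\]
The sum defines an operator on symbols which has denominator dividing $\ell^n$ and multiplies signs by $\nu(-1)$. For $f\otimes\nu$ we may thus take the periods $\Omega^\pm_\sigma/\tau(\nu)$, possibly exchanged, and the corresponding ideals are contained in $\ell^{-n}\ga^\pm$. Therefore
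\[
\hgt(f\otimes\nu)\leq\hgt(f)+\frac{2k-3}{4}\log(\ell^2).
\]
So the coefficient of $\log N$ in Theorem \ref{thm:A} cannot exceed $(2k-3)/4$.
\end{remark}

\subsection{Special values and congruence ideals}

\begin{theorem}\label{thm:applications}
Let $f$ be a newform of weight $k$ and level $N$.
\begin{enumerate}
\item If $k\geq7$, then $\Nm\big(\gL(f,k-1)\gL(f,k-2)\big)^{1/d_f}\gg N^{k/2-3-\varepsilon}$.
\item If $k\geq3$, then $\Nm(\gc_f)^{1/d_f}\gg N^{k/2-1-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The scalar in \eqref{eq:algebraic_part} is $r_f^\pm(0,\infty,m-1)/\Omega^\pm$, and its conjugates are the same expressions for the forms $f^\sigma$. The signs attached to $m=k-1$ and $m=k-2$ are opposite. So the left side of (1) is a positive constant, depending only on $k$, times
\[
e^{2\hgt(f)}\prod_\sigma|L(f^\sigma,k-1)L(f^\sigma,k-2)|^{1/d_f}.
\]
Since $k-2>(k+1)/2$, the Euler product and Deligne's bound show that each of these $L$-values is $\gg1$ in absolute value. Thus (1) follows from Theorem \ref{thm:main}.

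For (2), we may assume $N>\max(M,4)$. Take $h$ as in Proposition \ref{prop:test_form}, and write $e_{f^c}h=\theta f^c$. By Hoffstein--Lockhart \cite{HL}, we have $\langle f^\sigma,f^\sigma\rangle\gg N^{2-\varepsilon}$ for the group $\Gamma_1(N)$. So \eqref{eq:theta} gives $0<|\sigma(\theta)|\ll N^{2\varepsilon}$ for all $\sigma$.

By \eqref{eq:W_and_S}, the form $h_1=N^{1-k}Wh$ has its $q$-expansion in $\ob\bZ[[q]]$. So do the forms $h_1|\langle d\rangle$, which arise in the same way from the integral forms $h|\langle d\rangle^{-1}$. Hence
\[
h_2=\sum_{d\in(\bZ/N\bZ)^\times}\ob{\chi}(d)\,h_1|\langle d\rangle\in S_k(N,\chi)
\]
is a $\ob\bZ$-linear combination of forms in $S_k(N,\chi)$ with coefficients in $\cO_f$. Its projection on $f$ is $\theta_2f$, where $\theta_2=\varphi(N)N^{1-k}\mu_f\theta$. Therefore $\theta_2\gc_f\subset\ob\bZ$.

The number $\mu_f$ lies in the CM field $K_f(\zeta_N)$ and satisfies $\mu_f\ob{\mu_f}=N^{k-2}$, so all its conjugates have absolute value $N^{k/2-1}$. We obtain $0<|\sigma(\theta_2)|\ll N^{1-k/2+2\varepsilon}$ for all $\sigma$, and (2) follows by taking norms.
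\end{proof}

\appendix
\section{Hodge--Tate theory of modular curves}\label{appendix}

Let $N\geq5$ and let $p$ be any prime. We fix a compatible system of $p$-power roots of unity in $\bC_p$ and use it to omit Tate twists. Let $\cY\subset\cX$ be the adic spaces over $\bC_p$ attached to $Y_1(N)\subset X_1(N)$, and let $\pi\colon\cE\to\cY$ be the universal elliptic curve, with its point of order $N$.

We give $\cX$ the log structure defined by the cusps. Sheaves and cohomology are taken on its pro-Kummer \'etale site \cite{DLLZ}, whose completed structure sheaves are $\hO^+\subset\hO$. The local system $\bH=R^1\pi_*\bZ_p=T_p\cE^\vee$ extends to this site \cite[\S4.6]{DLLZ}. Let $\omega$ be the Hodge bundle and put $\hw=\omega\otimes\hO$. Let $\hw^+\subset\hw$ be the invertible $\hO^+$-module coming from the Hodge bundle on the moduli stack of generalized elliptic curves over $\bZ$. The word ``almost'' refers to the maximal ideal of $\cO_{\bC_p}$.

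\begin{propA}\label{prop:facts}\leavevmode
\begin{enumerate}
\item The Hodge--Tate map extends to a surjection $\HT\colon\bH\otimes\hO\to\hw$ on $\cX$. It commutes with pullback along the isogenies underlying Hecke correspondences.
\item The natural map
\[
\HH^1_{\textup{\'et}}(\cY,\Sym^n\bH)\otimes_{\bZ_p}\cO_{\bC_p}\to\HH^1(\cX,\Sym^n\bH\otimes\hO^+)
\]
is an almost isomorphism.
\item On a Tate curve $\mathbb{G}_m/q^\bZ$, identify $\bH$ with the Tate module. Let $e_1$ be the fixed system of roots of unity and $e_2$ a system of $p$-power roots of $q$. For a suitable sign in this identification, $\HT(e_1)=0$ and $\HT(e_2)$ is the canonical differential $\omega_{\mathrm{can}}$ of $\mathbb{G}_m$.
\end{enumerate}
\end{propA}

\begin{proof}
For (1), see \cite[Ch.~III]{scholze15} and \cite{camargo}. Part (2) is the primitive comparison theorem \cite[Thm.~6.2.1]{DLLZ} combined with purity \cite[\S4.6]{DLLZ}; one passes from $\mathbb{F}_p$- to $\bZ_p$-coefficients as in the proof of \cite[Thm.~8.4]{scholze13}. For (3), recall that $\HT$ sends a homomorphism $\cE[p^\infty]\to\mu_{p^\infty}$ to the pullback of $\omega_{\mathrm{can}}$. On $\mu_{p^\infty}\subset\cE[p^\infty]$, the Weil pairing with $e_1$ is trivial, and the Weil pairing with $e_2$ is the identity up to sign.
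\end{proof}

\begin{lemmaA}\label{lem:lattice}
The sheaf $\cL=\HT(\bH\otimes\hO^+)$ is an invertible $\hO^+$-module. We have $\alpha\hw^+\subseteq\cL$ whenever $\alpha\in\bC_p$ has valuation greater than $c_p$. Here $c_p=1/(p-1)$ for $p$ odd, and $c_2$ is a positive integer independent of $N$.
\end{lemmaA}

\begin{proof}
Choose locally a basis $x,y$ of $\bH$. Since $\HT$ is surjective, the locus $|\HT(x)|\leq|\HT(y)|\neq0$ and the one obtained by exchanging $x$ and $y$ form an open cover. On the first of them, $\HT(y)$ is a basis of $\cL$. This proves the first claim.

Assume $p$ is odd, and let $s$ be a local basis of $\hw^+$. By a theorem of Fargues \cite[\S5]{fargues}, the cokernel of the linearized Hodge--Tate map of a $p$-divisible group over the ring of integers of a complete algebraically closed extension of $\bQ_p$ is killed by $p^{1/(p-1)}$. So $|s/\HT(y)|\leq p^{1/(p-1)}$ at the rank one points of good reduction. At the other rank one points, this absolute value is $1$, by Proposition \ref{prop:facts}(3) and by continuity at the cusps. Thus $|\alpha s/\HT(y)|<1$ at all rank one points, hence at all points, and $\alpha s\in\cL$.

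For $p=2$, the inclusion can be checked after adding a full level $3$ structure. Both $\cL$ and $\hw^+$ are then pulled back from the quasi-compact curve $X(3)$. There they are two invertible $\hO^+$-lattices in $\hw$, so a fixed power of $2$ carries $\hw^+$ into $\cL$.
\end{proof}

\end{document}
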